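\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Lyapunov and Lagrange]{Joint Lyapunov and Lagrange spectrum of Markov and Euclid trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Lyapunov exponent $\Lambda(x)$ of the Markov and Euclid trees on the numbers $x$ whose Lagrange number is at most $t$. We find the sharp lower bound $\ell(t)$ for all $t$ outside the interval $(2+\sqrt2,2\sqrt3)$. It is an explicit step function, attained at quadratic irrationals. In the remaining interval we locate $\ell(t)$ to within $0.002$ and prove that it takes a continuum of values, so quadratic irrationals cannot always be extremal. For $t\ge6$, apart from short intervals after the jumps, the values of $\Lambda$ at the numbers with Lagrange number exactly $t$ fill $[\ell(t),\ln\varphi]$, where $\varphi$ is the golden ratio.
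\end{abstract}

\maketitle

\section{Introduction}

Since the work of Markov in 1879--80 it has been known that the worst approximable real numbers are governed by the integer solutions of
$$x^2+y^2+z^2=3xyz$$
(see \cite{CF}). These solutions lie on a binary tree, whose infinite paths are labelled by real numbers through the Farey tree. Spalding and Veselov \cite{SV} measured the growth along the path labelled by $x$ by the {\it Lyapunov exponent}
$$
\Lambda(x)=\limsup_{k\to\infty}\frac{\ln\ln m_k(x)}{k}=\limsup_{k\to\infty}\frac{\ln w_k(x)}{k},
$$
where $m_k$ and $w_k$ are the $k$-th numbers on the path in the Markov and Euclid trees. They extended $\Lambda$ to a $GL_2(\mathbb Z)$-invariant function on $\mathbb RP^1$ and proved that its set of values is $[0,\ln\varphi]$, where $\varphi=\frac{1+\sqrt5}2$.

The quality of rational approximation of an irrational $x$ is measured by the {\it Lagrange number}
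$$
L(x)=\Big(\liminf_{q\to\infty}\,\min_{p\in\mathbb Z}\,q|qx-p|\Big)^{-1}\ge\sqrt5,
$$
the inverse of the Markov constant. The second main theorem of \cite{SV} concerns Markov's numbers $L(x)<3$. On them $\Lambda$ is convex in the Farey parametrisation and varies monotonically between $\frac12\ln(1+\sqrt2)$ and $\ln\varphi$.

In this paper we study the whole range between $L<3$ and no restriction on $L$. Let
$$
Spec_\Lambda(t)=\{\Lambda(x):L(x)\le t\},\qquad \ell(t)=\inf Spec_\Lambda(t),\qquad t\ge\sqrt5.
$$
Thus $\Lambda(x)\ge\ell(L(x))$ is the best lower bound for $\Lambda$ by a monotone function of $L$.

To describe $\ell$, fix an integer $N\ge3$ and define $u_m=u_m(N)$ by $u_0=0$, $u_1=1$, $u_{m+1}=Nu_m-u_{m-1}$. For $m\ge1$ put
$$
t_{N,m}=\sqrt{N^2+\frac4{u_m^2}},\qquad \kappa_{N,m}=\frac{\arsinh(Nu_m/2)}{(N-1)m+1}.
$$
We will see that these are the values of $L$ and $\Lambda$ at the continued fraction with period
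$$
P_{N,1}=(N),\qquad P_{N,m}=(N-1,1,N-2,1,\dots,N-2,1,N-1),
$$
where for $m\ge2$ the word $P_{N,m}$ contains $m-2$ pairs $(N-2,1)$.

\begin{Theorem}\label{T1}
The sharp lower bound for the Lyapunov exponent is
$$
\ell(t)=\begin{cases}
\ln\varphi, & \sqrt5\le t<\sqrt8,\\[2pt]
\frac12\ln(1+\sqrt2), & \sqrt8\le t\le2+\sqrt2,\\[2pt]
\frac13\ln(2+\sqrt3), & 2\sqrt3\le t<\sqrt{13},\\[2pt]
\min\{\kappa_{N,m}:\ t_{N,m}\le t\}, & t\ge\sqrt{13}.
\end{cases}
$$
In each case it is attained at a quadratic irrational. The number of jumps of $\ell$ in $[N,N+1]$ is $\ln N+O(1)$.
\end{Theorem}

From $\sqrt{13}$ on, the extremal periods are $(3)$, $(3,1,3)$, $(4)$, $(4,1,4)$, $(5),\dots$ This pattern first breaks at $N=15$, where $(14,1,13,1,14)$ appears.

Our second result says which values above $\ell(t)$ occur.

\begin{Theorem}\label{T2}
Let $t\ge\sqrt{13}$ and let $t_{N,m}$ be the last jump point of $\ell$ not exceeding $t$. If $t\ge t_{N,m}+7N^{-3}u_m^{-2}$, then
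$$Spec_\Lambda(t)=[\ell(t),\ln\varphi].$$
If in addition $t\ge6$, then each of these values is attained at some $x$ with $L(x)=t$. On the other hand, if $t=t_{N,m}$, then $\ell(t)$ is an isolated point of $Spec_\Lambda(t)$.
\end{Theorem}

Theorem \ref{T1} omits an interval of length less than $0.05$. One might expect a longer list of quadratic irrationals to cover it as well, but this is false.

\begin{Theorem}\label{T3}
For $2+\sqrt2<t<2\sqrt3$ we have
$$
0.4389\ldots=\tfrac13\ln(2+\sqrt3)<\ell(t)<\tfrac12\ln(1+\sqrt2)=0.4406\ldots
$$
There is a subinterval on which $\ell$ is continuous and not constant. Hence for uncountably many $t$ the value $\ell(t)$ is not the Lyapunov exponent of any quadratic irrational.
\end{Theorem}

In particular, the bound $\Lambda\ge\frac12\ln(1+\sqrt2)$ of \cite{SV} extends from $L<3$ to $L\le2+\sqrt2$, and no further.

Both theorems of \cite{SV} were generalised by Bengoechea, Herrero and Imamo\=glu \cite{BHI} to exponents weighted by modular functions, again on all real numbers and on Markov's numbers. The Hausdorff dimensions of the level sets of the growth rate were found earlier by Kesseb\"ohmer and Stratmann \cite{KS}. Closest to our problem is the work of Dushistova, Kan and Moshchevitin \cite{DKM} on Minkowski's function. They minimise continuants with a given sum of bounded partial quotients, which leads to words in which $1$ alternates with the largest allowed letter. The third line of Theorem \ref{T1} is a result of that kind, and we claim no novelty for it. In general a bound on $L$ forbids these alternating words, and we know of no earlier treatment of this constraint.

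The proofs rewrite the logarithm of a continuant as a sum of local terms adapted to the expected minimiser. This is the sub-action method of ergodic optimisation, see \cite{Jen}. Non-periodic optimal products, as in Theorem \ref{T3}, are known in the theory of the joint spectral radius \cite{BM}.

\section{Continuants and the Lagrange number}

As in \cite{SV} we write $[a_1,a_2,\dots]=1/(a_1+1/(a_2+\cdots))$. For a word $w=(a_1,\dots,a_r)$ of positive integers let
$$
s(w)=a_1+\dots+a_r,\qquad M(w)=\begin{pmatrix}a_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_r&1\\1&0\end{pmatrix}.
$$
The {\it continuant} $K(w)$ is the upper left entry of $M(w)$, which is its largest entry. It is unchanged when $w$ is reversed, and $K(u)K(v)\le K(uv)\le2K(u)K(v)$.

If $L(x)<\infty$, the partial quotients of $x=[a_1,a_2,\dots]$ are bounded, and by \cite[Section 2]{SV}
$$
\Lambda(x)=\limsup_{k\to\infty}\frac{\ln K(a_1,\dots,a_k)}{a_1+\dots+a_k}.
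$$
For $x$ with period $w$ this is the logarithm of the spectral radius of $M(w)$ divided by $s(w)$.

For a two-sided sequence $(a_i)_{i\in\mathbb Z}$ put
$$
x_i=[a_i,a_{i+1},\dots],\qquad y_i=[a_i,a_{i-1},\dots],\qquad \lambda_i=a_i+x_{i+1}+y_{i-1}.
$$
Let $\Sigma_t$ be the set of sequences with $\lambda_i\le t$ for all $i$. It is compact and invariant under shift and reversal. A {\it limit sequence} of $x$ is a two-sided sequence each of whose subwords occurs infinitely often in the expansion of $x$. By Perron's formula (see \cite{CF}), for $x$ with bounded partial quotients $L(x)$ is the supremum of $\lambda_0$ over its limit sequences.

We say that a set of sequences has {\it rate at least} $\kappa$ if there is a constant $C$ such that $\ln K(w)\ge\kappa s(w)-C$ for all subwords $w$ of these sequences.

\begin{Lemma}\label{Lrate}
If $L(x)<\infty$ and the limit sequences of $x$ have rate at least $\kappa$, then $\Lambda(x)\ge\kappa$. If $\Sigma_t$ has rate at least $\kappa$, then $\ell(t)\ge\lim_{t'\downarrow t}\ell(t')\ge\kappa$.
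\end{Lemma}

\begin{proof}
Fix $r$. By compactness, all sufficiently late subwords of $x$ of length $r$ occur in limit sequences, so they satisfy $\ln K(w)\ge(\kappa-C/r)s(w)$. Cutting the expansion into such words gives $\Lambda(x)\ge\kappa-C/r$. Again by compactness, for $t'$ close to $t$ the sets $\Sigma_{t'}$ and $\Sigma_t$ have the same subwords of length $r$, so $\ell(t')\ge\kappa-C/r$. Now let $r\to\infty$.
\end{proof}

The last assertion of the next lemma is classical \cite{BMc}.

\begin{Lemma}\label{LZ}
Let $t=Z+Z^{-1}$ with $Z>1$. In every sequence of $\Sigma_t$ we have $x_i,y_i\ge Z^{-1}$ and $a_i\le\sqrt{t^2-4}$.
\end{Lemma}

\begin{proof}
We have $\lambda_{i+1}=x_{i+1}^{-1}+y_i$ and $\lambda_i=y_i^{-1}+x_{i+1}$. Hence the smaller number $X$ of $x_{i+1},y_i$ satisfies $X+X^{-1}\le t$, so $X\ge Z^{-1}$. Finally $a_i=x_i^{-1}-x_{i+1}\le Z-Z^{-1}$.
\end{proof}

If an occurrence of a word $w$ ends at position $i$, we call $x=x_{i+1}$ its {\it tail}. Given $\eta\in[0,1]$ and $\kappa$, define
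$$
F_w(x)=\frac{(1,\eta)\,M(w)\,(1,x)^T}{1+\eta x},\qquad c(w)=\ln F_w(x)-\kappa s(w).
$$
We call $c(w)$ the {\it cost} of the occurrence. The vector $M(w)(1,x)^T$ is proportional to $(1,x')^T$, where $x'$ is the continued fraction formed by $w$ and its tail. It follows that the cost is additive under concatenation. Since $K(w)/2\le F_w\le4K(w)$, a set has rate at least $\kappa$ if the costs of its subwords are bounded below.

The choice $\eta=0$ already gives a smooth bound, which is an equality at the numbers $[n,n,\dots]$.

\begin{prop}
If $L=L(x)<\infty$, then $\Lambda(x)\ge\arcosh(L/2)/\sqrt{L^2-4}$.
\end{prop}

\begin{proof}
Put $L=Z+Z^{-1}$ and $\kappa=\ln Z/(Z-Z^{-1})$. Since $u/\sinh u$ decreases, Lemma \ref{LZ} gives $\ln x_i^{-1}\ge\kappa(x_i^{-1}-x_i)$ in $\Sigma_L$. Summed over a subword $w$, the left side is $\ln F_w$ and the right side is $\kappa s(w)+O(1)$.
\end{proof}

\section{The extremal paths}

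Fix $N\ge3$, put $n=N-1$ and $P_m=P_{N,m}$, and write $N=2\cosh\theta$ with $\theta>0$. Then $u_m=\sinh m\theta/\sinh\theta$. The word $P_{m+1}$ is obtained from $P_m$ by replacing its first letter $a$ by $(n,1,a-1)$. This multiplies the matrix on the left by $\left(\begin{smallmatrix}N&-1\\1&0\end{smallmatrix}\right)$, so
$$
M(P_m)=\begin{pmatrix}u_{m+1}&u_m\\u_m&u_{m-1}\end{pmatrix},\qquad s(P_m)=nm+1.
$$
The trace is $Nu_m$ and the determinant is $-1$. Hence the spectral radius $r_m$ satisfies $\ln r_m=\arsinh(Nu_m/2)$, and the period $P_m$ has Lyapunov exponent $\kappa_{N,m}$.

If an occurrence of $P_m$ starts at position $i$ and has tail $x$, then
$$
x_i^{-1}=\phi_m(x):=\frac{u_{m+1}+u_mx}{u_m+u_{m-1}x}.
$$
We have $0<\phi_m'\le1$ and $\phi_m(x)\ge u_{m+1}/u_m>e^\theta$ for $x\ge0$. Let $z_m$ be the positive root of $z=\phi_m(1/z)$. Then $z_m-z_m^{-1}=(u_{m+1}-u_{m-1})/u_m$, which gives $z_m+z_m^{-1}=t_{N,m}$.

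In the sequence with period $P_m$, the end letters of the palindrome $P_m$ have $\lambda_i=t_{N,m}>N$. All other letters are at most $N-2$ and have $\lambda_i<N$. So its Lagrange number is $t_{N,m}$.

\begin{Lemma}\label{LP}
If a sequence in $\Sigma_t$ contains $P_m$, then $t\ge t_{N,m}$. If $t=t_{N,m}$, then each occurrence of $P_m$ is followed immediately by another.
\end{Lemma}

\begin{proof}
Suppose $t\le t_{N,m}$, so that $Z\le z_m$ in Lemma \ref{LZ}. The tail $x$ of $P_m$ is at least $1/Z\ge1/z_m$, so $Z\ge\phi_m(x)\ge\phi_m(1/z_m)=z_m$. Hence $Z=z_m$ and $x=1/z_m=[\overline{P_m}]$.
\end{proof}

Let $\rho=(n+\sqrt{n^2+4})/2$ and $\kappa_0=\frac1n\ln\rho$, so that $\kappa_0=\kappa_{n,1}$ for $n\ge3$. Since $u_{k+1}\ge e^\theta u_k$ and $e^\theta>n+\frac12>\rho$, we have
\begin{equation}\label{mono}
M(P_{m+1})\ge e^\theta M(P_m)\ \text{ entrywise},\qquad \theta>n\kappa_0.
\end{equation}
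Therefore $\kappa_{N,m+1}$ is at least a weighted mean of $\kappa_{N,m}$ and $\theta/n$. Note also that $\kappa_{N,m}\to\theta/n$ as $m\to\infty$, and that $\kappa_{N,1}=\arsinh(N/2)/N$ decreases with $N$. So the $m$ with $\kappa_{N,m}<\kappa_0$ form a finite initial segment of $\mathbb N$, and $\kappa_{N,m+1}>\kappa_{N,m}$ for each of them.

\section{The lower bound for $t\ge\sqrt{13}$}

In this section $n\ge3$, $N=n+1$ and $\xi=1/\rho=\rho-n$. Put $d=\xi+1/N$ and consider the concave function
$$
\gamma(a)=\ln\frac{\rho\,(a+d)}{n+d}-a\kappa_0,\qquad \gamma(n)=0.
$$

\begin{Lemma}\label{Lnum}
We have $\gamma(1)<0<\gamma(n-1)\le\gamma(2)$, and
$$
\delta:=\gamma(1)+\gamma(n-1)>\Big(\xi-\frac1N\Big)\frac n{n+2},\qquad
\delta':=n(\kappa_0-\kappa_{N,2})>\Big(\xi-\frac1N\Big)\frac1{nN}.
$$
\end{Lemma}

\begin{proof}
We have $\xi-1/N<1/(nN)$, and $\xi-1/N<0.053$ for $n=3$. So for $n\le10$ the claims follow from these rounded values:
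$$
\begin{array}{c|cccccccc}
n&3&4&5&6&7&8&9&10\\ \hline
-\gamma(1)&.0312&.0451&.0541&.0597&.0631&.0650&.0660&.0663\\
\gamma(2)&.0677&.1224&.1679&.2061&.2386&.2666&.2910&.3124\\
\gamma(n-1)&.0677&.1055&.1229&.1304&.1327&.1324&.1305&.1280\\
\delta'&.0048&.0123&.0180&.0220&.0248&.0267&.0279&.0287
\end{array}
$$
Let $n\ge11$. Then $\ln\rho>2.4$, $\kappa_0<0.22$, $2/N<d<2/n$ and $-\frac1{nN}<\ln\frac\rho{n+d}<0$. Hence $\gamma(1)<d-\kappa_0<0$ and $\gamma(2)>\ln2-0.45>\kappa_0>\gamma(n-1)$. Further,
$$
\delta=\ln\frac{\rho}{n+d}+\ln(1+d)+\ln\Big(1-\frac1{n+d}\Big)>-\frac1{nN}+\frac2{n+3}-\frac1{n-1}>\frac1{nN}.
$$
Finally $r_2<N^2+1$ and $\rho^2>n^2+1$, so $n\ln(r_2/\rho^2)<2+1/n$ and
$$
\delta'=\frac{\ln\rho-n\ln(r_2/\rho^2)}{2n+1}>\frac{0.3}{2n+1}>\frac1{(nN)^2}.\qedhere
$$
\end{proof}

\begin{prop}\label{Pmain}
Let $m\ge2$ and $t\le t_{N,1}$, and assume $t\le t_{N,2}$ if $m\ge3$. Consider the sequences of $\Sigma_t$ which have all letters at most $n$ and contain no $P_j$ with $2\le j<m$. They have rate at least $\kappa=\min(\kappa_0,\kappa_{N,m})$.
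\end{prop}

\begin{proof}
We use costs with this $\kappa$ and with $\eta=\xi$. All tails lie in $[1/N,1]$. For a single letter $a\le n$,
$$
F_a(x)=\rho-\frac{n-a}{1+\xi x}\ge\frac{\rho\,(a+d)}{n+d},
$$
so $a$ costs at least $\gamma(a)$. The letter $n$ costs exactly $n(\kappa_0-\kappa)\ge0$. Also
\begin{equation}\label{pair}
F_{(1,a)}(x)=F_{a+1}(x)+\frac{\xi(a-1+x)}{1+\xi x},
\end{equation}
so for $a<n$ the pair $(1,a)$ costs at least $\gamma(a+1)$.

\smallskip
{\it Step 1: words between two letters $n$.} Let $w$ be a non-empty word with letters less than $n$. Reading from the left, join each $1$ to the next letter of $w$, if there is one. This cuts $w$ into single letters $2,\dots,n-1$, pairs $(1,a)$, and possibly a final $1$. By concavity and Lemma \ref{Lnum}, each piece other than $(1,n-1)$ and the final $1$ costs at least $\gamma(n-1)$. The pair $(1,n-1)$ costs at least $\gamma(1)+\gamma(n-1)=\delta>0$. Hence $c(w)\ge\gamma(1)$ always, and $c(w)\ge\delta$ unless $w=(1,n-1)^k(1)$ with $k\ge0$.

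For $n=3$ the pair $(1,2)$ costs at least $\ln(1+\xi^2)>0.08>\gamma(2)$ by (\ref{pair}), so in this case $c(w)\ge\delta$ unless $w=(1)$.

Call a non-empty word between two consecutive letters $n$ {\it special} if it is one of these exceptions, and {\it ordinary} otherwise. Thus an ordinary word costs at least $\delta$. A special word together with the two adjacent letters $n$ is a {\it block} $P_j$, with $j\ge m$.

Two blocks cannot share a letter $n$. At such a letter we would have $\lambda_i>n+2\frac{n-1}n\ge N+\frac12$ if $n\ge4$, and $\lambda_i>3+2\cdot\frac34=N+\frac12$ if $n=3$. But $t\le\sqrt{N^2+4}<N+\frac12$.

\smallskip
{\it Step 2: runs of blocks.} Consider $k$ adjacent blocks with tail $x$. By (\ref{mono}) their cost is at least $\ln F_{P_m^k}(x)-k\ln r_m$. The vector $(1,\omega)$ with $\omega=1/z_m$ is a left eigenvector of $M(P_m)$ for the eigenvalue $r_m$, and $1/N<\omega<\xi$. Therefore
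$$
\ln F_{P_m^k}(x)-k\ln r_m=G(x')-G(x),\qquad G(y)=\ln\frac{1+\xi y}{1+\omega y},
$$
where $x'\ge1/N$ is the continued fraction formed by $P_m^k$ and the tail $x$. Since $0<G'(y)\le(\xi-1/N)/(1+y/N)^2$, the run costs at least
$$
-\Big(\xi-\frac1N\Big)\frac{x-1/N}{1+x/N}.
$$
By Lemma \ref{Lnum} this is always greater than $-\delta$, and it is greater than $-\delta'$ if $x\le1/n$.

\smallskip
{\it Step 3: paying for the runs.} By Step 1 it suffices to bound the cost of a subword beginning and ending with $n$. Cut it into maximal runs of blocks, ordinary words and the remaining letters $n$. Only runs can have negative cost. Every run except possibly the last is followed by one of the following:
\begin{enumerate}
\item[(a)] an ordinary word;
\item[(b)] one letter $n$ and then an ordinary word;
\item[(c)] two letters $n$.
\end{enumerate}
In cases (a) and (b) the ordinary word pays for the run.

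In case (c) the tail satisfies $1/(n+1/n)\le x\le1/n$. Suppose $m\ge3$. Then $n\ge4$, since for $n=3$ the only block is $P_2$. At the last letter of the run we have $\lambda_i=x+\phi_j(y)$ for some $j$ and $y$. Using $e^\theta=N-e^{-\theta}>N-1/n$, we get
$$
\lambda_i>N+\frac1{n+1/n}-\frac1{N-1/n}>N+\frac1{2N^2}\ge N+\frac2{N^3}>t_{N,2},
$$
a contradiction. So $m=2$. The first of the two letters $n$ lies in no block and costs $n(\kappa_0-\kappa)=\delta'$, which pays for the run.

No piece pays for two runs, so the total cost is at least $-\delta$.
\end{proof}

We can now prove Theorem \ref{T1} for $t\ge\sqrt{13}$. Choose $n\ge3$ with $t_{n,1}\le t<t_{N,1}$. By Lemma \ref{LZ} all letters in $\Sigma_t$ are at most $n$.

If $t>N$, let $m$ be the least integer with $t_{N,m}\le t$. If $t\le N$, take any $m\ge3$ with $\kappa_{N,m}>\kappa_0$. In both cases Lemma \ref{LP}, Proposition \ref{Pmain} and Lemma \ref{Lrate} give $\ell(t)\ge\min(\kappa_{n,1},\kappa_{N,m})$. This value is attained at one of the periods $P_{n,1}$, $P_{N,m}$ with $L\le t$, which proves the formula.

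By the remarks after (\ref{mono}), for $N\ge4$ the jumps in $[N,N+1]$ are the points $t_{N,m}$ with $\kappa_{N,m}<\kappa_0$, that is, with $\ln r_m<(m+\frac1n)\ln\rho$. We have $\ln r_m=m\theta+O(N^{-2})$ uniformly in $m$, and $\theta-\ln\rho=\frac1n+O(n^{-2})$. So the number of jumps is $\ln N+O(1)$.

\section{Paths with partial quotients $1$ and $2$}

By Lemma \ref{LZ}, for $t<\sqrt8$ only the letter $1$ occurs, which gives the first line of Theorem \ref{T1}. For $t<\sqrt{13}$ only $1$ and $2$ occur, and then all $x_i,y_i$ lie in $[\frac{\sqrt3-1}2,\sqrt3-1]\subset[0.366,0.733]$.

Take $\eta=\frac{\sqrt3-1}2$ and $\kappa=\frac13\ln(2+\sqrt3)$. Then $F_{(1,2)}\equiv2+\sqrt3$, so the pairs $(1,2)$ have zero cost. What remains are letters $2$, and letters $1$ followed by $1$. The functions $F_1,F_2$ increase, and
$$
F_2(\eta)>2.409>e^{2\kappa},\qquad F_1(1/2)>1.57>e^{\kappa}.
$$
So the remaining letters have cost bounded below by a positive constant, and the rate is at least $\kappa$. The period $(1,2)$ has $L=2\sqrt3$ and $\Lambda=\kappa$, which proves the third line of Theorem \ref{T1}. If $t<2\sqrt3$, then long alternating words do not occur in $\Sigma_t$. The remaining letters then occur at bounded distances, so $\ell(t)>\kappa$. This is the lower bound in Theorem \ref{T3}.

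From now on let $t\le3.42$ and
$$
\sigma=1+\sqrt2,\qquad \xi=\sigma^{-1},\qquad q=\xi^2=0.17157\ldots,\qquad \kappa_2=\tfrac12\ln\sigma.
$$
We use costs with $\eta=\xi$ and $\kappa=\kappa_2$, so the letter $2$ has zero cost.

Call the middle part $(1,2,1)$ of an occurrence of $(2,1,2,1,2)$ a {\it core}. Cores are disjoint, because the third letter of $(2,1,2,1,2,1,2)$ has $\lambda_i>2+0.702+0.720>3.42$. The word between two consecutive cores is a {\it gap}. A gap is {\it pure} if it is a word $2^b$ of $b$ letters $2$, and then $b\ge2$.

The function $F_1(x)=(\sqrt2+x)/(1+\xi x)$ increases. So a letter $1$ costs at least $-0.006$ always, at least $0.003$ if followed by $(2,2)$ (then $x>0.41$), and at least $0.03$ if followed by $1$ (then $x>0.57$). An isolated $1$ outside the cores is followed by $(2,2)$ or by $(2,1,1)$. In the latter case we attach it to the following string of $k\ge2$ letters $1$, and together they cost at least $0.03(k-1)-0.012$. Hence an impure gap costs at least $0.003$, and the cost of any word outside the cores is bounded below by a constant.

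For a core with tail $x$ put $p=1/(1+x)$. A direct computation gives
\begin{equation}\label{core}
F_{(1,2,1)}(x)=\sigma^2(1-v)=\sigma\,\frac{p+2+1/\sqrt2}{p+1/\sqrt2},\qquad v=\sqrt2\,q\,\frac{\xi-x}{1+\xi x}.
\end{equation}
So the core costs $\ln(1-v)$, which is a decreasing convex function of $p$. Also
$$
p=p(v)=\frac1{\sqrt2}\cdot\frac{\sqrt2+\sigma v}{\sqrt2-\sigma v}
$$
is an increasing convex function of $v$.

Denote this $v$ by $v^+$, and let $v^-$ be its value for the same core in the reversed sequence. At the centre of the core $\lambda_i=2+p(v^-)+p(v^+)$. By the two convexity properties, the inequality $\lambda_i\le2+2p(v_*)$ implies
\begin{equation}\label{conv}
v^-+v^+\le2v_*,\qquad \tfrac12\ln(1-v^-)+\tfrac12\ln(1-v^+)\ge\ln(1-v_*).
\end{equation}
The continuant is invariant under reversal, so we may average the costs in the two directions. For each subword $w$ with $I(w)$ impure gaps this gives
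\begin{equation}\label{sum}
\ln K(w)-\kappa_2s(w)\ge\sum_{\text{cores in }w}\frac{\ln(1-v^-)+\ln(1-v^+)}2+0.003\,I(w)-C.
\end{equation}

For $t=2+\sqrt2=2+2p(0)$ we can take $v_*=0$, so $\Sigma_t$ has rate at least $\kappa_2$. The period $(2)$ has $L=\sqrt8$ and $\Lambda=\kappa_2$. This completes the proof of Theorem \ref{T1}.

\section{The exceptional interval}

Here we finish the proof of Theorem \ref{T3}. Put $\zeta=(\xi-x)/(1+\xi x)$. Prefixing a letter $2$ to $x$ multiplies $\zeta$ by $-q$, and prefixing $(1,2,1)$ replaces $v$ by $-q^2f(v)$, where $f(v)=(2-v)/(1-v)$. So for two cores separated by the gap $2^b$, the values $v^+$ of the left and right cores satisfy
\begin{equation}\label{rec}
v_{\rm left}=-(-q)^{b+2}f(v_{\rm right}).
\end{equation}
The mirror relation holds for $v^-$. A core is followed by $2$, so its tail lies in $[0.366,0.4227]$. Hence $-0.0018<v<0.0102$, and
\begin{equation}\label{frange}
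1.998<f(v)<2.011,\qquad 0<f'(v)<1.03.
\end{equation}

Consider a periodic sequence whose gaps are all pure with odd $b$. Then all $v^\pm$ are positive. Letters other than the centres of cores have $\lambda_i<3.2$, so
\begin{equation}\label{per}
L=\max\big(2+p(v^-)+p(v^+)\big),\qquad
\Lambda=\kappa_2+\frac{\sum\frac12\big(\ln(1-v^-)+\ln(1-v^+)\big)}{\sum(2b+4)},
\end{equation}
where the maximum and the sums are over one period. Take all gaps equal to $2^b$ with $b$ odd and large. Then $\Lambda<\kappa_2$ and $L$ is arbitrarily close to $2+\sqrt2$. This proves the upper bound in Theorem \ref{T3}.

Now let $A=2^9$ and $B=2^{11}$, which we call {\it regular} gaps, and let $\varepsilon=q^{11}<10^{-8}$. Let $\mathcal P$ be the set of periodic sequences in which all gaps are regular. If all gaps are $A$, then $v^\pm=v_*$, where $v_*=\varepsilon f(v_*)\in(2\varepsilon,2.0001\varepsilon)$. For this sequence $L$ and $\Lambda$ equal
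$$
t_*=2+2p(v_*),\qquad \kappa_*=\kappa_2+\tfrac1{22}\ln(1-v_*).
$$
For $t<t_*$ put
$$
\kappa(t)=\inf\{\Lambda(y):y\in\mathcal P,\ L(y)\le t\}\ge\ell(t).
$$

\begin{Lemma}\label{Lcont}
We have $\kappa(t)>\kappa_*$, and $\kappa(t)\to\kappa_*$ as $t\uparrow t_*$. For $t$ close to $t_*$ the function $\kappa$ is left-continuous.
\end{Lemma}

\begin{proof}
Let $y\in\mathcal P$ contain a gap $A$, and replace one $A$ by $B$ in every $k$ periods. By (\ref{rec}) and the monotonicity of $f$, this strictly decreases every $v^\pm$, and hence $L$. It changes $\Lambda$ by $O(1/k)$.

Applied to the sequence with all gaps $A$, this gives $\limsup_{t\uparrow t_*}\kappa(t)\le\kappa_*$. Near $t_*$, therefore, the sequence with all gaps $B$ does not affect the infimum, and the same replacement gives left-continuity.

Finally, $v^\pm\le v_*$ throughout $\mathcal P$. For fixed $t<t_*$ the strings of gaps $A$ have bounded length, so a definite proportion of the gaps are $B$. By (\ref{per}), $\kappa(t)>\kappa_*$.
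\end{proof}

Choose $t_0\in(2+\sqrt2,t_*)$ so that on $(t_0,t_*)$ the function $\kappa$ is left-continuous and $g=\kappa_2-\kappa(t)$ satisfies
\begin{equation}\label{g}
0.999\,\varepsilon<11g<1.001\,\varepsilon.
\end{equation}

\begin{prop}\label{Pwin}
For $t_0<t<t_*$ the set $\Sigma_t$ has rate at least $\kappa(t)$.
\end{prop}

\begin{proof}
Fix a sequence in $\Sigma_t$. Each gap has two {\it halves}, one for each adjacent core. The {\it value} $v$ of a half is $v^+$ for the core on the left and $v^-$ for the core on the right. If $s$ is the sum of the letters of the gap, define the {\it price} of the half as
$$
h=\tfrac12\ln(1-v)+g\,(s/2+2),
$$
increased by $0.0015$ if the gap is impure. By (\ref{sum}) it suffices to bound from below the total price of any finite string of consecutive gaps.

For a half of the gap $2^b$, the estimates (\ref{rec}), (\ref{frange}) and (\ref{g}) give
$$
\begin{array}{ll}
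b=9: & -0.007\,\varepsilon\le h\le1.154\,\varepsilon,\\
b=11: & 0\le h\le1.154\,\varepsilon,\\
b=10\text{ or }b\ge12: & h\ge1.25\,\varepsilon,\\
b\le8\text{ even}: & h\ge0.99\,q^{b+2}>1.25\,\varepsilon,\\
b\le7\text{ odd}: & h\ge-1.02\,q^{b+2}.
\end{array}
$$

{\it Claim 1. At each core, the halves of irregular gaps have average price at least $1.25\,\varepsilon$.}

If one of the two gaps is impure, then by (\ref{conv}) the two halves have total price at least $\ln(1-v_*)+0.0015>0.001$. A regular half accounts for at most $1.154\,\varepsilon$ of this, and the claim follows.

Suppose both gaps are pure. Only the case where one is $2^b$ with $b\le7$ odd needs attention. Its value is at least $1.998\,q^{b+2}$, while $2v_*<0.118\,q^{b+2}$. By (\ref{conv}) the other value is at most $-1.88\,q^{b+2}$. So the other gap is $2^{b'}$ with $b'$ even and $b'<b$. The total price is then at least $(0.99-1.02q)\,q^{b'+2}>2.5\,\varepsilon$.

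\smallskip
{\it Claim 2. Any string of regular gaps has total price at least $-2.4\,\varepsilon$.}

This is clear if the string contains at most one $A$. Otherwise discard the gaps $B$ at both ends, which leaves a string $AUA$. Let $y\in\mathcal P$ have the periodic string of gaps $UB$, and compare the cores adjacent to $U$ in $y$ and in our sequence. (If $U$ is empty there is one such core.)

At the last of these cores, $v^+$ exceeds $1.998\,\varepsilon$ in our sequence and is less than $2.011\,q^2\varepsilon$ in $y$. By (\ref{rec}), $v^+$ is smaller in $y$ at all of these cores, and similarly for $v^-$. Hence $L(y)\le t$, and so $\Lambda(y)\ge\kappa(t)$.

By (\ref{per}) this means that the total price of $UB$ in $y$ is non-negative. So the price of $U$ in $y$ is at least $-2.308\,\varepsilon$. By (\ref{rec}) and (\ref{frange}), the values $v^+$ in the two sequences differ by at most $2.011\,\varepsilon(1.03\,\varepsilon)^k$ at distance $k\ge1$ from the last core, and similarly for $v^-$. The two prices of $U$ therefore differ by less than $0.001\,\varepsilon$. The two gaps $A$ have price at least $-0.028\,\varepsilon$, and Claim 2 follows.

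\smallskip
In any finite string, each maximal regular substring except possibly the last is followed by an irregular gap. By Claim 1 the irregular gaps contribute at least $2.5\,\varepsilon$ each on average, up to a bounded error at the two ends. So the total price is bounded below.
\end{proof}

By Proposition \ref{Pwin} and Lemma \ref{Lrate}, on $(t_0,t_*)$ we have $\ell=\kappa$, and $\ell$ is right-continuous there. By Lemma \ref{Lcont} it is also left-continuous and not constant. So it takes all values in some interval. There are only countably many quadratic irrationals, and Theorem \ref{T3} follows.

\section{Filling the spectrum}

We now prove Theorem \ref{T2}, in the notation of Section 3. We have $\ell(t)=\kappa_{N,m}$, and $\Lambda\le\ln\varphi$ everywhere by \cite{SV}. Put
$$t'=e^{-\theta}+\phi_m(e^{-\theta}).$$
Since $\phi_m'\le1$, and $t_{N,m}-N=(e^{-\theta}-z_m^{-1})(z_me^\theta-1)$,
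$$
t'-t_{N,m}\le2(e^{-\theta}-z_m^{-1})\le\frac{2(t_{N,m}-N)}{e^{2\theta}-1}<\frac{4}{Nu_m^2(N^2-3.2)}<\frac7{N^3u_m^2}.
$$
So for the first two assertions we may assume $t\ge t'$.

Hall's theorem \cite{Hall} states that every number in $[\sqrt2-1,4(\sqrt2-1)]$ is a sum of two continued fractions with partial quotients at most $4$. For $t\ge6$ we can therefore write $t=a+[b_1,b_2,\dots]+[c_1,c_2,\dots]$ with $a\in\mathbb N$ and $b_i,c_i\le4$. Put $H_k=(b_k,\dots,b_1,a,c_1,\dots,c_k)$. For $t<6$ let $H_k$ be empty.

Let $E_k=(n,1)(N-2,1)^k$ and let $E_k^*$ be its reverse. Given $\tau\in[0,1]$, let $x$ have the expansion $W_1W_2\dots$, where
$$
W_k=P_m^{\,i_k}\,E_k\,1^{j_k}\,H_k\,1^{j_k}\,E_k^*,\qquad
i_k=k+\Big\lfloor\frac{\tau k^2}{s(P_m)}\Big\rfloor,\quad j_k=k+\Big\lfloor\frac{(1-\tau)k^2}2\Big\rfloor.
$$
Then $s(W_k)=k^2+O(k)$ and $\ln K(W_k)=k^2(\tau\kappa_{N,m}+(1-\tau)\ln\varphi)+O(k)$. Hence
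$$\Lambda(x)=\tau\kappa_{N,m}+(1-\tau)\ln\varphi.$$

Up to shift and reversal, the limit sequences of $x$ are of the following kinds.
\begin{itemize}
\item Sequences with all letters at most $N-2$. Here $\lambda_i<N<t$.
\item The sequence with period $P_m$, and the sequence $\dots P_mP_mE_\infty$. We have $[E_\infty]=e^{-\theta}$ and $\phi_m>e^\theta$, so the tails in both directions at the boundaries of the words $P_m$ are at most $e^{-\theta}$. Hence $\lambda_i\le t'$ at the end letters of $P_m$, and $\lambda_i\le N$ elsewhere.
\item For $t\ge6$, the sequence $\dots b_2,b_1,a,c_1,c_2\dots$ and sequences with all letters at most $4$. Here $\lambda_i=t$ at the letter $a$, and $\lambda_i<6$ elsewhere.
\end{itemize}
Thus $L(x)\le t$, with equality if $t\ge6$.

Finally, let $t=t_{N,m}$ and $L(x)\le t$. If $P_m$ occurs infinitely often in $x$, then by Lemma \ref{LP} every sufficiently late occurrence is followed by another. So $x$ is eventually periodic and $\Lambda(x)=\ell(t)$.

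Otherwise the limit sequences of $x$ avoid $P_1,\dots,P_m$ and have all letters at most $n$. For $N\ge4$, Proposition \ref{Pmain} with $m+1$ in place of $m$ gives $\Lambda(x)\ge\min(\kappa_0,\kappa_{N,m+1})>\kappa_{N,m}$. For $N=3$ we have $m=1$, and Section 5 gives $\Lambda(x)\ge\frac13\ln(2+\sqrt3)>\kappa_{3,1}$. So $\ell(t)$ is isolated, and Theorem \ref{T2} is proved.

\section{Concluding remarks}

The proof of Lemma \ref{Lrate} also bounds the lower limit, so all our lower bounds remain true with $\liminf$ in the definition of $\Lambda$.

We have not found a formula for $\ell$ on $(2+\sqrt2,2\sqrt3)$. Theorem \ref{T3} shows that it cannot be a countable list of steps. It would be interesting to know whether the extremal paths on the interval $(t_0,t_*)$ are Sturmian words in the gaps $A$ and $B$, as the analogy with \cite{BM} suggests.

We have also not described the full set $Spec_\Lambda(t)$ for $3\le t<\sqrt{13}$, or in the short intervals after the jumps excluded in Theorem \ref{T2}. Another natural question is whether Theorem \ref{T1} has an analogue for the weighted exponents of \cite{BHI}.

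\end{document}
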